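# Joint Distributions of Scattering Matrix Elements: Exact Results for Arbitrary Channel Couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

An experiment with several ports measures a whole block of the scattering matrix. For chaotic systems with arbitrary channel couplings, however, the known explicit distributions describe one element at a time. We derive the joint distribution of all diagonal and off-diagonal elements of an $n\times n$ block. The result holds for the three Dyson classes, any number of channels and any transmission coefficients. It is an integral whose dimension does not depend on the number of channels. For unitary symmetry it reduces to an $n\times n$ determinant of rational functions. For orthogonal symmetry the joint density of $S_{11},S_{12},S_{22}$ is a two-fold integral of an algebraic function. We also obtain the Ericson transition of the whole block with a uniform error bound. Its first correction contains a term that is lost when the channel factor is approximated by an exponential.

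## 1. Introduction

Compound nuclei, quantum dots, microwave cavities and networks are all probed by scattering waves from them. If the internal dynamics is chaotic, the scattering matrix ($S$ matrix) fluctuates in a universal way [1,2]. Two stochastic descriptions are in use. The Heidelberg approach models the Hamiltonian of the scattering center by a random matrix [3]. The Mexico approach assigns a distribution, the Poisson kernel, directly to $S$ [4]. Brouwer showed that the two agree at fixed energy [5]; see also Ref. [6].

The Poisson kernel describes all $M$ open channels. Usually only a few are observed, and the difficulty is to integrate out the others. For a diagonal element this was done by Fyodorov, Savin and Sommers [7]. Nock, Kumar, Sommers and Guhr used supersymmetry to obtain the distributions of the real and imaginary parts of an off-diagonal element for the Dyson indices $\beta=1,2$ [8]. Their method has since given the joint distribution of these two parts and the distribution of the cross section [9]. It has been extended to symplectic symmetry [10] and to partially broken time-reversal invariance [11], and it has been used to derive the transition to the Ericson regime [12,13]. These results concern the amplitude between one pair of channels. They do not determine how reflection and transmission fluctuate together.

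The closest work on several observed channels comes from quantum transport. Building on the determinantal result of Ref. [14] for $\beta=2$, Jarosz, Vidal and Kanzieper expressed the density of reflection eigenvalues for one non-ideal lead through a hypergeometric function of two matrix arguments [15]. This is an infinite series over partitions, with as many variables as there are non-ideal channels. They reduced it to a Selberg-type integral for equal couplings, and left an insightful form for $\beta=1$ as an open problem. The limit of infinitely many equal weak channels, which describes uniform absorption, was solved for two ports by Brouwer and Beenakker [16] and for more ports by Grabsch [17].

Here we obtain the distribution of a whole block in closed form for arbitrary couplings. The distributions of Refs. [7–10] are marginals of it. Our starting point is the series of Ref. [15]. The new step is to pass from the density to a matrix survival function. For this function the average over the unobserved channels becomes Gaussian and factorizes.

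Section 2 introduces the model, and Section 3 defines the survival function. We calculate it for all three classes in Section 4. Sections 5 and 6 give explicit forms for $\beta=2$ and $\beta=1$. Section 7 treats the Ericson transition, and Section 8 concludes. Four derivations are placed in the appendices.

## 2. Scattering Matrix

In the Heidelberg approach

$$
S_{ab}=\delta_{ab}-2\pi i\,W_a^\dagger\Big(E-H+i\pi\sum_{c=1}^M W_cW_c^\dagger\Big)^{-1}W_b ,\qquad W_a^\dagger W_b=\frac{\gamma_a}{\pi}\delta_{ab},
\tag{1}
$$

where $H$ is a random $N\times N$ matrix of class $\beta=1,2$ or $4$. The average $\overline S$ is diagonal. We describe the channels by

$$
T_c=1-|\overline S_{cc}|^2\in(0,1],\qquad g_c=\frac{2}{T_c}-1 .
\tag{2}
$$

The parameter $g_c$ is called $g_c^+$ in Ref. [8].

Let $V_n$ be the space of $n\times n$ Hermitian matrices over $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ for $\beta=1,2,4$. Its dimension is $nd_n$, with

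$$
d_n=1+\tfrac{\beta}{2}(n-1).
\tag{3}
$$

Its complexification consists of the symmetric, general or self-dual matrices. For $\beta=4$, traces and determinants count each Kramers pair once. Flat measures refer to the norm $\operatorname{tr}s^\dagger s$, and $\Delta$ denotes the Vandermonde determinant.

We use the following result of Ref. [5]. If $H$ belongs to the Lorentzian ensemble of any dimension $N\ge M$, the density of $S$ with respect to the circular ensemble is

$$
\left[\frac{\det(1-\overline S^\dagger\overline S)}{|\det(1-\overline S^\dagger S)|^2}\right]^{d_M}.
\tag{4}
$$

For $N\to\infty$ this ensemble is equivalent to the Gaussian one used in Refs. [8–10]. We take that equivalence from the literature. Everything below is derived from Eq. (4).

Let $s$ be the block of $S$ belonging to the observed channels $1,\dots,n$, and let $\bar s$ be its average. There are $m=M-n$ unobserved channels. **From now on the index $c$ runs over the unobserved channels only.** Their phases do not affect $s$, so we may take $\overline S=\bar s\oplus\rho$, where $\rho\geq0$, $\rho^2=(g-1)/(g+1)$ and $g=\operatorname{diag}(g_c)$.

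The couplings of the observed channels are removed by the standard Möbius map [4,5,18]

$$
s_0=(1-\bar s\bar s^\dagger)^{-1/2}(s-\bar s)(1-\bar s^\dagger s)^{-1}(1-\bar s^\dagger\bar s)^{1/2}.
\tag{5}
$$

To see this, apply the same map to $S$ with $\bar s\oplus0$ in place of $\bar s$. The Poisson kernel is covariant under such maps, so the image has the distribution (4) with average $0\oplus\rho$. The matrix to be inverted is block triangular, so the observed block of the image is $s_0$.

## 3. Joint Distributions and Survival Functions

The distribution of $s_0$ is invariant under $s_0\to Us_0U'$. Here $U$ is unitary, and $U'$ is its transpose, an arbitrary unitary matrix or its dual for $\beta=1,2,4$. It is therefore enough to study the eigenvalues $R_j$ of $s_0^\dagger s_0$, or $x_j=(1+R_j)/(1-R_j)$. By Eq. (5), the $x_j$ are the eigenvalues of

$$
2\,(1-\bar s^\dagger\bar s)^{-1}(1-\bar s^\dagger s)(1-s^\dagger s)^{-1}(1-s^\dagger\bar s)-1 .
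\tag{6}
$$

We assume $m\ge n$, in which case $s$ has a density. The case $m<n$ is treated in Section 4.3.

Let $\mathbf X\in V_n$ have the eigenvalues $x_j$ and independent Haar-distributed eigenvectors, and let $P(X)$ be its density. We define the survival function

$$
\Phi(X)=\operatorname{Prob}(\mathbf X>X)=\int_{X'>X}dX'\,P(X'),\qquad X\ge1,
\tag{7}
$$

where $X'>X$ means that $X'-X$ is positive definite. For scalar $X=x$, it is the probability that all $x_j$ exceed $x$.

To invert Eq. (7) we use the matrix Gamma integral [19, Ch. VII]

$$
\int_{Y>0}dY\,\det Y^{\nu-d}e^{-\operatorname{tr}\Lambda Y}=\Gamma_n(\nu)\det\Lambda^{-\nu},\qquad \nu>d-1,\quad d\equiv d_n .
\tag{8}
$$

Section 4.2 shows that $P(X)$ is an absolutely convergent superposition of exponentials $e^{-\operatorname{tr}XY}$ with $Y>0$. The integration in Eq. (7) multiplies each of them by $\Gamma_n(d)\det Y^{-d}$. Hence $P=\det(-\partial)^d\Phi/\Gamma_n(d)$, where $\det(-\partial)^\nu$ multiplies $e^{-\operatorname{tr}XY}$ by $\det Y^\nu$.

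For $\beta=2,4$ the number $d$ is an integer, and this is a differential operator. For $\beta=1$ and even $n$, a Gaussian integral gives

$$
\det(-\partial)^{d}\,\Phi(X)=\pi^{-n/2}\int_{\mathbb R^n}d\eta\,\big[\det(-\partial)^{n/2+1}\Phi\big](X+\eta\eta^T).
\tag{9}
$$

We now return to the matrix elements. The flat measures $ds_0$ and $dR$, with $R\in V_n$, both have the radial weight $|\Delta(R)|^\beta$. Comparing the integrals of $e^{-\operatorname{tr}R}$ gives $ds_0=\pi^{nd}dR/\Gamma_n(d)$ on invariant functions. Moreover, $dX=2^{nd}\det(1-R)^{-2d}dR$, and the measure $\det(1-s^\dagger s)^{-2d}ds$ is invariant under the map (5) [18]. The joint density of all elements of $s$ is thus

$$
p(s)=\Big(\frac2\pi\Big)^{nd}\,\frac{\big[\det(-\partial)^d\Phi\big](X)}{\det(1-s^\dagger s)^{2d}},\qquad s^\dagger s<1,
\tag{10}
$$

where $X$ has the eigenvalues of the matrix (6). It remains to calculate $\Phi$.

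## 4. All Three Symmetry Classes ($\beta=1,2,4$)

We introduce

$$
k=\frac{\beta n}{2},\qquad \alpha=d_M=d_m+k=\frac{\beta m}{2}+d,
\tag{11}
$$

and take $k$ to be an integer. This restricts $n$ to even values for $\beta=1$. Nothing is lost, since a block of odd size $n<M$ is part of a block of size $n+1$, and $n=M$ is Eq. (4) itself.

The calculation has three steps: (i) mapping the density to an average over orthonormal frames, (ii) turning this average into a Gaussian integral, and (iii) fixing the normalization. The sign $\propto$ hides only constants that depend on $\beta,n,m$.

### 4.1. Mapping to an average over frames

In the circular ensemble, the polar decomposition writes the unobserved $m\times m$ block as $r=U(\sqrt R\oplus1_{m-n})U'$. The unitary factors are Haar distributed and independent of $R$, and $R\in V_n$ has a density proportional to $\det(1-R)^{\beta m/2-d}$ [1]. In the variable $X$ this density is proportional to $\det(X+1)^{-\alpha}$. Including the weight (4), we have

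$$
P(X)\propto\frac{\det(1-\rho^2)^{\alpha}}{\det(X+1)^{\alpha}}\,\Big\langle|\det(1-\rho r)|^{-2\alpha}\Big\rangle_{U,U'} .
\tag{12}
$$

Let $dw$ be the probability measure on $[-1,1]^k$ with

$$
dw(\lambda)\propto|\Delta(\lambda)|^{4/\beta}\prod_{l=1}^k(1-\lambda_l^2)^{2/\beta-1}d\lambda_l .
\tag{13}
$$

Let $O$ be uniformly distributed over the $m\times n$ matrices over $\mathbb F$ with $O^\dagger O=1$. We put $Z=\rho\,[1-O(1-R)O^\dagger]\,\rho$ and $t_l=(1+\lambda_l)/2$. Appendix A shows that

$$
\Big\langle|\det(1-\rho r)|^{-2\alpha}\Big\rangle_{U,U'}\propto\int dw(\lambda)\left\langle\frac{\prod_l\det[t_l+(1-t_l)Z]}{\det(1-Z)^{\alpha+k}}\right\rangle_O .
\tag{14}
$$

These $m\times m$ determinants can be reduced to size $n$. Define

$$
\Lambda=X+O^\dagger gO,\qquad h_{cl}=\frac{g_c^2-1}{g_c+\lambda_l},\qquad B_l=O^\dagger\operatorname{diag}_c(h_{cl})\,O .
$$

Using $\det(1+AB)=\det(1+BA)$ and $1-R=2(X+1)^{-1}$, we find

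$$
\det(1-Z)=\det(1-\rho^2)\frac{\det\Lambda}{\det(X+1)},\qquad
\det[t_l+(1-t_l)Z]=\frac{\det(\Lambda-B_l)}{\det(X+1)}\prod_c\frac{g_c+\lambda_l}{g_c+1}.
\tag{15}
$$

The second relation uses $1-(1-\lambda_l)(g_c-1)/(g_c+\lambda_l)=g_c-h_{cl}$. In Eq. (12) all powers of $\det(X+1)$ and of $g_c+1$ now cancel, and

$$
P(X)\propto\int dw(\lambda)\prod_{c,l}(g_c+\lambda_l)\left\langle\frac{\prod_l\det(\Lambda-B_l)}{\det\Lambda^{\alpha+k}}\right\rangle_O .
\tag{16}
$$

For equal $g_c$ the frame $O$ drops out, which is the case solved in Refs. [15,17]. In general the average couples all channels.

### 4.2. Gaussian integral and channel factor

We introduce sources $J_1,\dots,J_k\in V_n$, their sum $J$, and the operation

$$
\mathcal D f=\det(\partial_{J_1})\cdots\det(\partial_{J_k})\,f\,\Big|_{J_1=\dots=J_k=0},
\tag{17}
$$

with $\det(\partial_J)e^{\operatorname{tr}JB}=\det B\;e^{\operatorname{tr}JB}$. In Appendix B we prove that

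$$
\frac{\prod_l\det(\Lambda-B_l)}{\det\Lambda^{\alpha+k}}=\int_{Y>0}\frac{dY\,\det Y^{\alpha-d}}{\Gamma_n(\alpha+k)}\,e^{-\operatorname{tr}\Lambda Y}\,
\mathcal D\Big\{\det(1+J)^{\alpha+k-d}e^{-\sum_l\operatorname{tr}J_lY^{1/2}B_lY^{1/2}}\Big\}.
\tag{18}
$$

The matrix $X$ now occurs only in $e^{-\operatorname{tr}XY}$, as required in Section 3. Passing from $P$ to $\Phi$ lowers the power of $\det Y$ to $\alpha-2d=\beta m/2-d$. The integral still converges absolutely, because $m\ge n$.

This power is the reason for working with $\Phi$. The measure $\det Y^{\beta m/2-d}\,dY\,dO$ is, up to a constant, the flat measure for the $m\times n$ matrix $\Psi=OY^{1/2}$. The exponent is quadratic in $\Psi$ and does not couple its rows $\psi_c^\dagger$. Each channel therefore contributes

$$
\int_{\mathbb F^n}d\psi_c\,\exp\Big[-\psi_c^\dagger\Big(g_c+X+\sum_lh_{cl}J_l\Big)\psi_c\Big]\propto\det\Big(g_c+X+\sum_lh_{cl}J_l\Big)^{-\beta/2}.
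\tag{19}
$$

Since $\alpha+k-d=\beta m/2+k$, we can also assign a factor $\det(1+J)^{\beta/2}$ to each channel. We arrive at

$$
\boxed{\;\Phi(X)=\frac1{\mathcal N}\int_{[-1,1]^k}dw(\lambda)\;\mathcal D\Big\{\det(1+J)^k\prod_cf_c\Big\}\;}
\tag{20}
$$

with

$$
f_c=\left[\frac{\det(1+J)}{\det\big(g_c+X+\sum_lh_{cl}J_l\big)}\right]^{\beta/2}\prod_{l=1}^k(g_c+\lambda_l).
\tag{21}
$$

The constant $\mathcal N$ depends neither on $X$ nor on the $g_c$.

### 4.3. Normalization and arbitrary channel number

We write $X=1+2\xi$, $\lambda_l=1-2\mu_l$ and $b_{cl}=(1-\mu_l)/(1-T_c\mu_l)\in[0,1]$. Then

$$
f_c=\det\Big[1+T_c(1+J)^{-1}\Big(\xi-\sum_lb_{cl}J_l\Big)\Big]^{-\beta/2}\prod_l(1-T_c\mu_l).
\tag{22}
$$

As $T_c\to0$, this tends to 1 uniformly in $\lambda$ and in small complex $J_l$.

Let all $T_c$ tend to zero. The unobserved block is a contraction whose average $\rho$ tends to 1, so it tends to 1 in probability. Hence all $R_j\to1$ and $\Phi(X)\to1$. It follows that $\mathcal N=\mathcal D\det(1+J)^k$. Cayley's identity [19, Ch. VII],

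$$
\det(\partial)\det Y^\nu=\prod_{i=0}^{n-1}\Big(\nu+\frac{\beta i}{2}\Big)\det Y^{\nu-1},
$$

then gives

$$
\mathcal N=\prod_{\nu=1}^k\prod_{i=0}^{n-1}\Big(\nu+\frac{\beta i}{2}\Big).
\tag{23}
$$

**Equations (10), (20), (21) and (23) are our main result.** The measure $dw$, the operation $\mathcal D$ and the constant $\mathcal N$ depend only on $\beta$ and $n$. The unobserved channels enter only through the channel factor $\prod_cf_c$.

A determinant is affine along a rank-one direction, so applying $\mathcal D$ in Eq. (18) gives an expression of degree at most one in each $h_{cl}$. The function integrated against $dw$ in Eq. (20) is therefore a polynomial in $\lambda$. Thus $\Phi$ is an algebraic function of $X$ and the $g_c$.

For $m<n$ some $R_j$ equal 1, and we read Eq. (7) as $\Phi=\operatorname{Prob}(\mathbf R>R)$ with $R=(X-1)/(X+1)$. Equation (20) remains valid. To see this, add $n-m$ channels to the Lorentzian model and let their $\gamma_c$ tend to zero. By Eq. (1), $s$ converges for almost every $H$. The additional $f_c$ tend to 1, and the limit of Eq. (20) is continuous in $R$, so it equals the limiting survival function.

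In this case too, $\Phi$ determines the distribution. It is the convolution of the law of $1-\mathbf R$ with the indicator of the positive cone, and this indicator has a convolution inverse supported in the closed cone [19, Ch. VII].

## 5. Unitarily Invariant Hamiltonians ($\beta=2$)

In this case the sources can be eliminated for every $n$. We define

$$
\mathcal F_{\rm U}(x,\lambda)=\prod_c\frac{g_c+\lambda}{g_c+x}
\tag{24}
$$

and, for $i=0,\dots,n-1$,

$$
\varphi_i(x)=\frac{(x^2-1)^n}{2^n\,i!\,(n-1-i)!}\,(-\partial_x)^n\int_{-1}^1d\lambda\,\frac{(1+\lambda)^i(1-\lambda)^{n-1-i}}{x-\lambda}\,\mathcal F_{\rm U}(x,\lambda).
\tag{25}
$$

These functions are rational. Indeed, $\mathcal F_{\rm U}(x,x)=1$, so the logarithm produced by the integral multiplies a polynomial of degree $n-1$ and is removed by the derivatives. Appendix C shows that

$$
\Phi(X)=\frac{\det[\varphi_i(x_j)]}{\prod_{j<j'}2(x_j-x_{j'})}.
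\tag{26}
$$

On invariant functions, $\det(\partial)$ acts as $\Delta(x)^{-1}\big(\prod_j\partial_{x_j}\big)\Delta(x)$. The joint density of the $n^2$ complex elements is therefore

$$
p(s)=\Big(\frac2\pi\Big)^{n^2}\frac{1}{\det(1-s^\dagger s)^{2n}}\;\frac{\det[(-\partial)^n\varphi_i(x_j)]}{\prod_{j<j'}2(x_j-x_{j'})}.
\tag{27}
$$

The case $n=1$ describes a diagonal element. For $n=2$ we obtain the joint density of $S_{11},S_{12},S_{21},S_{22}$. It contains, for example, the full statistics of the non-reciprocity $S_{12}-S_{21}$.

## 6. Orthogonally Invariant Hamiltonians ($\beta=1$)

We work out the two-port block, whose off-diagonal element is the subject of Refs. [8,9]. Here $n=2$, $k=1$, $d=\mathcal N=3/2$ and $dw=\frac34(1-\lambda^2)d\lambda$. We define

$$
\mathcal F_{\rm O}=\prod_c\frac{g_c+\lambda}{\sqrt{(g_c+x_1)(g_c+x_2)}},\qquad
\chi_{cj}=1-\frac{g_c^2-1}{(g_c+\lambda)(g_c+x_j)} .
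\tag{28}
$$

Take $X$ diagonal and write the expression in braces in Eq. (20) as $e^{\phi(J)}$. The operator is $\det(\partial_J)=\partial_{11}\partial_{22}-\frac14\partial_{12}^2$. At $J=0$ we have $e^\phi=\mathcal F_{\rm O}$, $\partial_{12}\phi=\partial_{11}\partial_{22}\phi=0$, and

$$
\partial_{jj}\phi=1+\tfrac12\sum_c\chi_{cj},\qquad
\partial_{12}^2\phi=-2-\sum_c(\chi_{c1}+\chi_{c2}-\chi_{c1}\chi_{c2}).
\tag{29}
$$

The survival function is thus a single integral of a polynomial in $\lambda$,

$$
\Phi(x_1,x_2)=\frac18\int_{-1}^1d\lambda\,(1-\lambda^2)\,\mathcal F_{\rm O}\Big[6+3\sum_c(\chi_{c1}+\chi_{c2})+\sum_{c\ne c'}\chi_{c1}\chi_{c'2}\Big].
\tag{30}
$$

On functions of the eigenvalues $y_1,y_2$, the operator $\det(\partial)$ is

$$
\Box=\partial_{y_1}\partial_{y_2}-\frac{\partial_{y_1}-\partial_{y_2}}{2(y_1-y_2)} .
\tag{31}
$$

In Eq. (9) we take the eigenvalues of $X+\eta\eta^T$ as integration variables. They satisfy $y_1>x_1>y_2>x_2$, and $\eta_j^2=|(y_1-x_j)(y_2-x_j)|/(x_1-x_2)$. The Jacobian of $(\eta_1^2,\eta_2^2)$ with respect to $(y_1,y_2)$ is $(y_1-y_2)/(x_1-x_2)$. Also, $ds=2\,d^2S_{11}\,d^2S_{12}\,d^2S_{22}$. The joint density of the six real and imaginary parts is therefore

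$$
p(S_{11},S_{12},S_{22})=\frac{16}{\pi^4\det(1-s^\dagger s)^3}\int_{x_1}^\infty\! dy_1\int_{x_2}^{x_1}\!dy_2\,\frac{(y_1-y_2)\,\Box^2\Phi(y_1,y_2)}{\prod_{i,j=1}^2|y_i-x_j|^{1/2}} .
\tag{32}
$$

For comparison, Ref. [8] gives the density of one of these six variables through derivatives of four-fold integrals.

The averages $\overline S_{11},\overline S_{22}$ enter only through Eq. (6). Its eigenvalues are unchanged under $s\to DsD$, $\bar s\to D\bar sD$ with diagonal unitary $D$. Shifting the phases of these averages by $\delta_1,\delta_2$ thus rotates the distribution of $S_{12}$ by $(\delta_1+\delta_2)/2$. This accounts for the phase dependence found in Ref. [8].

Equation (30) can be checked in three cases.

1. At $X=1$ it becomes $\frac18\int(1-\lambda)\,\partial_\lambda^2[(1+\lambda)^3\mathcal F_{\rm O}]\,d\lambda$. This equals 1 for all couplings, as it must.

2. If all $g_c=1$, the bracket equals $(m+2)(m+3)$ and $\Phi=\det(1-R)^{m/2}$. This is the result for the circular ensemble.

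3. Let $m\to\infty$ and $T_c\to0$ at fixed $\theta=\sum_cT_c$. With $z=\theta(X+\lambda)/4$, the $X$-dependence of the integrand is $(6+6\operatorname{tr}z+4\det z)e^{-\operatorname{tr}z}$. The operator $\det(-\partial_z)^{3/2}$ maps this to $4\det z\,e^{-\operatorname{tr}z}$.

The third case gives

$$
p(S_{11},S_{12},S_{22})=\frac{\theta^5}{128\pi^3\det(1-s^\dagger s)^3}\int_{-1}^1d\lambda\,(1-\lambda^2)(x_1+\lambda)(x_2+\lambda)\,e^{\theta(2\lambda-x_1-x_2)/4},
\tag{33}
$$

which agrees with the eigenvalue density for uniform absorption in Ref. [17].

## 7. Ericson Transition

We return to general $\beta$ and $n$ and define

$$
\theta=\sum_cT_c,\qquad \tau=\frac1\theta\sum_cT_c^2\in(0,1].
\tag{34}
$$

Strongly overlapping resonances correspond to $\theta\to\infty$. With $z=\beta\theta(X-1)/4$, Appendix D gives

$$
\Phi=e^{-\operatorname{tr}z}\Big\{1+\frac1\theta\Big[n(1-\tau)\operatorname{tr}z+\frac\tau\beta\operatorname{tr}z^2\Big]\Big\}+O\big(\theta^{-2}(1+\|z\|)^{-\ell}\big)
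\tag{35}
$$

for every fixed $\ell$. The estimate is uniform in the $T_c$ and also holds for each derivative of the remainder. We may therefore apply $\det(-\partial_z)^d$, including the integral in Eq. (9), and the remainder stays integrable.

To apply this operator, write $\operatorname{tr}z\,e^{-\operatorname{tr}z}$ and $\operatorname{tr}z^2e^{-\operatorname{tr}z}$ as $Y$-derivatives of $e^{-\operatorname{tr}zY}$ at $Y=1$, and insert $\det Y^d$. This replaces $\operatorname{tr}z$ by $\operatorname{tr}z-nd$, and $\operatorname{tr}z^2$ by $\operatorname{tr}z^2-2d\operatorname{tr}z$.

Finally we pass to $\Omega=\frac12\beta\theta\,s_0^\dagger s_0$. In terms of eigenvalues, $z=\Omega(1-2\Omega/\beta\theta)^{-1}$, and Eq. (10) supplies the factor $\det(1-2\Omega/\beta\theta)^{-2d}$. Expanding both, we obtain the density

$$
p(s_0)=\Big(\frac{\beta\theta}{2\pi}\Big)^{nd}e^{-\operatorname{tr}\Omega}\Big\{1+\frac1\theta\Big[n(1-\tau)(\operatorname{tr}\Omega-nd)-\frac{2-\tau}{\beta}\big(\operatorname{tr}\Omega^2-2d\operatorname{tr}\Omega\big)\Big]\Big\}
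\tag{36}
$$

up to an error of $L^1$ norm $O(\theta^{-2})$. The same error bound carries over to $s$, through Eq. (5), and to every marginal. To leading order, the elements of $s_0$ not related by symmetry are independent Gaussians. The term $\operatorname{tr}\Omega^2$ gives their first correlations.

For a comparison with Ref. [13], take $\beta=1$, $n=2$ and $T_1=T_2=1$, so that $s=s_0$. Consider the average of $e^{-i\zeta\operatorname{Re}S_{12}}$, and put $q_0=\zeta^2/4\theta$. Gaussian integration gives a factor $e^{-q_0}$. It replaces $\operatorname{tr}\Omega-3$ by $-q_0$, and $\operatorname{tr}\Omega^2-3\operatorname{tr}\Omega$ by $q_0^2/2-3q_0$. In terms of the total transmission $\Theta=\theta+2$ and $q=\zeta^2/4\Theta$, we find

$$
\overline{e^{-i\zeta\operatorname{Re}S_{12}}}=e^{-q}\Big[1+\frac{2-\tau}{\Theta}\Big(q-\frac{q^2}{2}\Big)\Big]+O(\Theta^{-2}).
\tag{37}
$$

For $\tau\to0$ the correction coincides with Eq. (61) of Ref. [13]. That work replaces the channel factor by an exponential, which drops $\tau$. Unless the channels are weakly coupled, the dropped term is of the same order as the one retained. If all $T_c=1$, the correction is half as large, consistent with the exact value $\overline{|S_{12}|^2}=1/(M+1)$ for the circular orthogonal ensemble.

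## 8. Conclusion

We derived the joint distribution of all elements of a block of the $S$ matrix, for the three Dyson classes and arbitrary channel couplings. Passing to the matrix survival function makes the average over the unobserved channels Gaussian. The result is a rational density for $\beta=2$ and a two-fold integral for the two-port block at $\beta=1$. It also gives the Ericson transition of the whole block, including its dependence on $\sum_cT_c^2$.

If only one element is needed, the others must be integrated out, and the formulas of Refs. [8–10] may be more convenient. Our method rests on the Poisson kernel. It does not cover partially broken time-reversal invariance or elements taken at different energies.

## Appendix A. Derivation of Eq. (14)

We use the following facts from Ref. [19, Chs. XI, XII, XV]. Under $z\to UzU'$, the polynomials on the complexification of $V_m$ split into inequivalent irreducible spaces labeled by partitions $\kappa$. Their reproducing kernels $K_\kappa$ satisfy

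$$
\det(1-zw^\dagger)^{-\alpha}=\sum_\kappa(\alpha)_\kappa K_\kappa(z,w),\qquad(\alpha)_\kappa=\prod_i\big(\alpha-\tfrac\beta2(i-1)\big)_{\kappa_i}.
$$

For $z\in V_m$ one has $K_\kappa(z,z)=C_\kappa(z^2)/|\kappa|!$, where $C_\kappa$ is the zonal polynomial. The space labeled by $\kappa$ has dimension $(d_m)_\kappa C_\kappa(1)/|\kappa|!$.

Since $\|\rho\|<1$, the series converges uniformly. Schur orthogonality gives the expansion stated in Ref. [15],

$$
\Big\langle|\det(1-\rho r)|^{-2\alpha}\Big\rangle_{U,U'}=\sum_\kappa\frac{(\alpha)_\kappa^2}{(d_m)_\kappa\,|\kappa|!}\,\frac{C_\kappa(\rho^2)\,C_\kappa(R\oplus1)}{C_\kappa(1)} .
\tag{A.1}
$$

By the mean value property of zonal polynomials, the last fraction equals $\langle C_\kappa(Z)\rangle_O$. The sum is therefore $\langle{}_2F_1(\alpha,\alpha;d_m;Z)\rangle_O$, with a function of one matrix argument. As $d_m-\alpha=-k$, the Euler–Pfaff transformation reads

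$$
{}_2F_1(\alpha,\alpha;d_m;Z)=\det(1-Z)^{-\alpha}\,{}_2F_1\big(-k,d_m+k;d_m;-Z(1-Z)^{-1}\big).
$$

Kaneko's integral [20], with $k$ variables, Vandermonde exponent $4/\beta$ and both endpoint exponents equal to $2/\beta-1$, states that

$$
{}_2F_1(-k,d_m+k;d_m;Z')\propto\int dw(\lambda)\prod_l\det(t_l-Z').
$$

Setting $Z'=-Z(1-Z)^{-1}$ gives Eq. (14). Kaneko's integral was used in Ref. [15] for scalar $\rho$. Here it is applied under the average over $O$.

## Appendix B. Proof of Eq. (18)

By Eqs. (8) and (17), the left-hand side multiplied by $\Gamma_n(\alpha+k)$ is

$$
\mathcal D\int_{Y>0}dY\,\det Y^{\alpha+k-d}\,e^{-\operatorname{tr}\Lambda(Y-J)}\,e^{-\sum_l\operatorname{tr}J_lB_l}.
$$

We treat $\alpha$ as a free parameter and shift $Y\to Y+J$. For large $\operatorname{Re}\alpha$, the function $\det Y^{\alpha+k-d}$, extended by zero outside the cone, has $nk$ continuous derivatives. We may then apply $\mathcal D$ under the integral without boundary terms. This gives

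$$
\int_{Y>0}dY\,e^{-\operatorname{tr}\Lambda Y}\,\mathcal D\Big\{\det(Y+J)^{\alpha+k-d}e^{-\sum_l\operatorname{tr}J_lB_l}\Big\}.
$$

The substitution $J_l\to Y^{1/2}J_lY^{1/2}$ turns $\mathcal D$ into $\det Y^{-k}\,\mathcal D$ and yields Eq. (18).

In that equation, $\mathcal D\{\cdots\}$ is a polynomial in $\alpha$ and in the entries of $Y^{1/2}$. Both sides are thus analytic for $\operatorname{Re}\alpha>d-1$, and the identity extends to this half-plane. It contains the value (11).

## Appendix C. Derivation of Eq. (26)

Let $\beta=2$, so that $\alpha=m+n$ and $d_m=m$. By continuity we may take the $g_c$ distinct and all $x_j>1$.

Put $A=\rho^2$ and $l_i=\kappa_i+m-i$. The product $\Delta(A)C_\kappa(A)$ is a multiple of $\det[A_c^{l_i}]$. It is an eigenfunction of $\prod_c\partial_{A_c}^nA_c^n$ with eigenvalue $\prod_i(l_i+n)!/l_i!\propto(\alpha)_\kappa/(m)_\kappa$. Without this factor, the series (A.1) sums to $\langle\det(1-Z)^{-\alpha}\rangle_O$. Equations (12) and (15) then give

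$$
P(X)\propto\frac{\det(1-A)^\alpha}{\Delta(A)}\prod_c\big(\partial_{A_c}^nA_c^n\big)\left[\frac{\Delta(A)}{\det(1-A)^\alpha}\big\langle\det\Lambda^{-\alpha}\big\rangle_O\right].
$$

As in Section 4.2, the integration (7) turns the last average into a multiple of $\prod_{c,j}(g_c+x_j)^{-1}$. We change variables using

$$
\partial_A^n=2^{-n}(g+1)^{n+1}\partial_g^n(g+1)^{n-1},\qquad \Delta(A)\propto\Delta(g)\prod_c(g_c+1)^{1-m}.
$$

With $\mathcal L=\partial_g^n(g^2-1)^n$, the Cauchy–Vandermonde determinant then yields

$$
\Phi\propto\frac{1}{\Delta(g)}\prod_c\mathcal L_c\,\frac{\Delta(g)}{\prod_{c,j}(g_c+x_j)}
\propto\frac{\det\Big[\mathcal L\frac1{g+x_1},\dots,\mathcal L\frac1{g+x_n},\mathcal L1,\dots,\mathcal Lg^{m-n-1}\Big]_{g=g_c}}{\Delta(g)\,\Delta(x)} .
$$

Replace each $\mathcal L(g+x_j)^{-1}$ by its interpolation polynomial $I_j(g)$, of degree below $m$, at the nodes $g_c$. After division by $\Delta(g)$, the numerator is the determinant of the coefficients of $m$ polynomials.

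By partial integration, the last $m-n$ of them are orthogonal on $[-1,1]$ to all polynomials of degree below $n$. Their degrees are $n,\dots,m-1$, so they span the orthogonal complement. Hence

$$
\Phi\propto\frac1{\Delta(x)}\det\Big[\int_{-1}^1d\lambda\,(1+\lambda)^i(1-\lambda)^{n-1-i}I_j(-\lambda)\Big].
$$

Now $\mathcal L(g+x)^{-1}$ equals $(x^2-1)^n\partial_x^n(g+x)^{-1}$ plus a polynomial in $g$ of degree below $n$. The interpolation polynomial of $(g+x)^{-1}$, evaluated at $g=-\lambda$, is $(1-\mathcal F_{\rm U})/(x-\lambda)$. Therefore, with $x=x_j$,

$$
I_j(-\lambda)=\Big[\mathcal L\frac1{g+x}\Big]_{g=-\lambda}-(x^2-1)^n\partial_x^n\frac{\mathcal F_{\rm U}(x,\lambda)}{x-\lambda}.
$$

The first term drops out after $n$ partial integrations. This proves Eq. (26) up to a constant.

To fix the constant, let all $g_c\to\infty$. Then $\Phi\to1$ and $\mathcal F_{\rm U}\to1$, and Euler's Beta integral gives $\varphi_i=(x-1)^{n-1-i}(x+1)^i$. The determinant of these functions is the denominator in Eq. (26).

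## Appendix D. Proof of Eq. (35)

We put $\epsilon=1/\theta$, $\mu_l=\epsilon u_l$, $J_l=\epsilon j_l$, $j=\sum_lj_l$ and $\xi=\epsilon y$, so that $z=\beta y/2$. The measure $dw$ scales as $\epsilon^{nk}$, and $\mathcal D$ scales as $\epsilon^{-nk}$. Equations (20) and (22) become

$$
\Phi=C\int_{[0,\theta]^k}du\,|\Delta(u)|^{4/\beta}\prod_l[u_l(1-\epsilon u_l)]^{2/\beta-1}\,\mathcal D_j\,e^{\mathcal A},
$$

$$
\mathcal A=k\ln\det(1+\epsilon j)+\sum_{c,l}\ln(1-\epsilon T_cu_l)-\frac\beta2\sum_c\ln\det\Big[1+\epsilon T_c(1+\epsilon j)^{-1}\Big(y-\sum_lb_{cl}j_l\Big)\Big].
$$

In this appendix, constants $C$ depend neither on $m$ nor on the $T_c$. We allow complex $j_l$ with $\|j_l\|\le1$, and complex $y$ within distance 1 of some $y_0\ge0$. By Cauchy's inequalities, bounds on this set also bound $\mathcal D_j$ and all $y$-derivatives at $y_0$.

The last determinant factorizes as $\det(1+\epsilon T_cy_0)\det(1+E_c)$, where

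$$
\|E_c\|\le C\epsilon T_c+C\epsilon\,\frac{\epsilon T_c\|y_0\|}{1+\epsilon T_c\|y_0\|}.
$$

Let $L=\sum_c\ln(1+\epsilon T_c\|y_0\|)$. Then $\sum_c\|E_c\|\le C+C\epsilon L$. Concavity of the logarithm gives $L\ge\theta\ln(1+\|y_0\|/\theta)$. For any fixed $\ell$ and sufficiently large $\theta$, it follows that

$$
|e^{\mathcal A}|\le Ce^{-\sum_lu_l}e^{-L/4}\le C_\ell\,e^{-\sum_lu_l}(1+\|y_0\|)^{-\ell}.
\tag{D.1}
$$

In particular, the region where some $u_l>\theta/2$ contributes an exponentially small amount.

In the remaining region, Taylor's formula gives $\mathcal A=\mathcal A_0+\epsilon\mathcal A_1+\epsilon^2\mathcal A_2$, with

$$
\mathcal A_0=-\sum_lu_l-\frac\beta2\operatorname{tr}(y-j),\qquad
\mathcal A_1=\frac\beta2(1-\tau)\operatorname{tr}jy+\frac{\beta\tau}{4}\operatorname{tr}y^2+(\text{terms free of }y).
$$

Both $\mathcal A_1$ and $\mathcal A_2$ are bounded by a fixed polynomial in $u$ and $\|y_0\|$, because $\epsilon\sum_cT_c^\nu\le1$ for $\nu\ge1$. The function $e^{\mathcal A_0}$ also obeys the final bound in Eq. (D.1). We may therefore replace $e^{\mathcal A}$ by $e^{\mathcal A_0}(1+\epsilon\mathcal A_1)$, expand the weight to first order, and extend the integrals to infinity. The total error has the size stated in Eq. (35).

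Since $\mathcal D_je^{\operatorname{tr}jB}=\det B^k$, the operation $\mathcal D_j$ replaces $\operatorname{tr}jy$ by $n\operatorname{tr}y$. The terms free of $y$ only change the constant multiplying $e^{-\operatorname{tr}z}$, which is fixed by $\Phi=1$ at $z=0$. This proves Eq. (35).
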